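# A Law of Large Numbers for the Zeros of Wronskian Hermite Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zeros of the Wronskian Hermite polynomial of a large random partition have a deterministic limiting distribution in the complex plane. This holds for the Plancherel measure, for the uniform measure, and for determinantal measures with an arbitrary bounded limit shape. The limit depends only on the limit shape. For bounded shapes it is characterized by an extremal property: its logarithmic potential is the largest that any sequence of partitions with that shape can produce. We also compute this potential near infinity.

## 1 Introduction

Wronskians of Hermite polynomials are indexed by partitions. They are the denominators in the theory of exceptional Hermite polynomials [11], and their zeros are the poles of the monodromy-free rational potentials of quadratic growth [20]. Felder, Hemery and Veselov [9] asked how the pattern of these zeros is related to the Young diagram. They found a qualitative answer for doubled partitions and an asymptotic formula for partitions with two rows. They also observed that the general picture is complicated. For instance, all zeros of a staircase partition lie at the origin.

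For diagrams that grow in both directions, the descriptions of the zeros that we know of concern the two families coming from the Painlevé IV equation. Rectangles were treated by Buckingham [4] and by Masoero and Roffelsen [18], and generalized Okamoto polynomials by Buckingham and Miller [5]. These works use auxiliary linear problems of fixed complexity, which a general partition does not have. For general partitions, the power sums of the zeros have been studied as shifted symmetric functions, in the wider setting of Laguerre Wronskians, by Masoero and Ruzza [19] and by Zhou [26], who also considers their macroscopic limits. Power sums do not determine a measure in the plane, however, so they leave open what happens inside the region occupied by the zeros.

Bonneux and Stevens [2] brought the Plancherel measure into the subject by showing that the average Wronskian Hermite polynomial of degree $n$ is $x^n$. We consider the typical polynomial. We show that its zeros, divided by $n^{1/4}$, converge to a deterministic measure, and that the same holds for a uniformly chosen partition (Theorem 3.2). More generally, every bounded limit shape determines a measure which describes the zeros of typical partitions of that shape (Theorem 3.1). Other partitions of the same shape can only have a smaller potential (Theorem 3.3). In this sense the question of [9] has an answer at the macroscopic level for almost all partitions.

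The proof has three parts. First, the logarithm of the polynomial has small second differences as a function of the Maya diagram. This gives concentration and reduces the problem to independent sites. Next, we formulate a problem for a family of subharmonic functions and show that it has at most one solution. Finally, we show that every scaling limit of the associated Schrödinger eigenfunctions solves this problem.

Several tools come from other fields. Replacing entire functions by subharmonic limits is the method of Eremenko and Sodin [8]. The uniqueness proof is modelled on the subharmonicity of the distance between harmonic maps into trees [13]. To compare different scales we use the fact that Robinson's valued field does not depend on the scale [25], a device known from the study of asymptotic cones [16]. The concentration argument is in the spirit of Pemantle and Peres [22].

Section 2 collects the preliminaries, Section 3 states the results and Section 4 comments on them. Theorem 3.1 is proved in Sections 5–7 and the other results in Sections 8–10. Four auxiliary lemmas are proved in the appendix.

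## 2 Preliminaries

### 2.1 Partitions and Maya diagrams

Let $\mathrm{He}_n$ be the monic Hermite polynomials for the weight $e^{-x^2/2}$. For a partition $\lambda$ of length $r$, put $n_i=\lambda_i+r-i$ and
$$\mathrm{He}_\lambda=\frac{\mathrm{Wr}[\mathrm{He}_{n_1},\dots,\mathrm{He}_{n_r}]}{\prod_{i<j}(n_j-n_i)}.$$
This is a monic polynomial of degree $|\lambda|$. It does not change if zero parts are appended to $\lambda$.

A *Maya diagram* is a set $M\subset\mathbb Z$ whose symmetric difference $S(M)$ with the *vacuum* $\mathbb Z_{<0}$ is finite. Its elements are *particles*, and the other integers are *holes*. We have $M=\{\lambda_i-i+c: i\ge1\}$ for a unique partition $\lambda$ and a unique integer $c$, the *charge*. With $\|M\|=\sum_{a\in S(M)}|a+\frac12|$,
$$|\lambda|=\|M\|-c^2/2,\qquad |c|\le \#S(M)\le 2\|M\|^{1/2}.$$
We write $Ma=M\cup\{a\}$, while $M+j$ denotes a translate.

Throughout, $N$ is a large real parameter, and
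$$H_M(z)=N^{-|\lambda|/2}\,\mathrm{He}_\lambda(\sqrt N z),\qquad g_M=\log|H_M|,\qquad \nu_M=\frac1{N^2}\sum_{H_M(w)=0}\delta_w .$$
Zeros are counted with multiplicity. Note that $H_{M+1}=H_M$.

### 2.2 Darboux transformations

Consider the equation
$$-N^{-2}\psi''+V_M\psi=\frac sN\,\psi,\qquad V_M=\frac{z^2}4+\frac{c-1/2}{N}+\frac2{N^2}\sum_{H_M(w)=0}\frac1{(z-w)^2}.\tag{2.1}$$
We always write $\sigma=s/N$. By Crum's theorem [6], for a hole $a$ the function $\psi_a=e^{-Nz^2/4}H_{Ma}/H_M$ solves (2.1) with $s=a$, and $1/\psi_a$ solves the corresponding equation for $Ma$. Hence $u=u_a^M=\psi_a'/(N\psi_a)$ satisfies
$$N^{-1}u'+u^2=V_M-\frac aN,\qquad u^2=\frac{V_M+V_{Ma}}2-\frac aN.\tag{2.2}$$
For two holes $a\ne b$, Jacobi's identity shows that $\mathrm{Wr}[\psi_a,\psi_b]$ is a multiple of $e^{-Nz^2/2}H_{Mab}/H_M$. Its derivative is $N(a-b)\psi_a\psi_b$. Comparing leading terms and taking the logarithmic derivative, we get
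$$\frac{H_{Mab}H_M}{H_{Ma}H_{Mb}}=\frac{N(u_b^M-u_a^M)}{b-a}=-\frac1{u_a^M+u_b^{Ma}}.\tag{2.3}$$

For $s\in\mathbb C$, let $\Psi_1$ and $\Psi_2$ be the unique solutions of (2.1) with
$$\Psi_1\sim z^{s-c}e^{-Nz^2/4}\quad(z\to+\infty),\qquad \Psi_2\sim z^{c-1-s}e^{Nz^2/4}\quad (z\to+i\infty).$$
For the vacuum they are Weber functions:
$$\Psi_1=N^{-s/2}D_s(\sqrt Nz),\qquad \Psi_2=N^{(s+1)/2}e^{-i\pi(s+1)/2}D_{-s-1}(-i\sqrt Nz).$$
By uniqueness, for a hole $a$ of $M$,
$$\Psi_1^M(z,a)=\psi_a(z),\qquad \Psi_2^{Ma}(z,a)=1/\psi_a(z).\tag{2.4}$$
Filling the hole $a$ replaces $\Psi_1$ by $(N^{-1}\Psi_1'-u\Psi_1)/(\sigma-a/N)$ and $\Psi_2$ by $N^{-1}\Psi_2'-u\Psi_2$. Every diagram arises from a translate of the vacuum by filling holes. It follows that the column vectors $v_j=(\Psi_j,\Psi_j'/N)^T$ are entire in $s$ whenever $H_M(z)\neq0$, and that $\det(v_1,v_2)=1$.

Put $\epsilon_a=1$ for $a\ge0$ and $\epsilon_a=-1$ for $a<0$, and define
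$$\Delta_M(s)=-\frac{\sqrt{2\pi}\,e^{i\pi s}N^{-s-1/2}}{\Gamma(-s)}\prod_{a\in S(M)}\Big(\frac{s-a}N\Big)^{-\epsilon_a},\qquad Y_M(z,s)=(v_1,\ \Delta_Mv_2).$$
The function $\Delta_M=\det Y_M$ is entire. Its zeros are simple and lie exactly at the holes. We usually omit $z$ from the notation. The definitions give
$$Y_{M+1}(s+1)=Y_M(s),\qquad Y_{Ma}=\frac{L\,Y_M}{\sigma-a/N},\qquad L=\begin{pmatrix}-u&1\\u^2+a/N-\sigma&-u\end{pmatrix}.\tag{2.5}$$
Here $\det L=\sigma-a/N$.

### 2.3 New notation

A *profile* is a measurable function $\rho:\mathbb R\to[0,1]$ that equals $\rho_0=\mathbf 1_{(-\infty,0)}$ outside a bounded interval. We put
$$\eta=\rho-\rho_0,\qquad \rho[a]=N\int_{a/N}^{(a+1)/N}\rho(t)\,dt .$$

Diagrams depending on $N$ are *confined* if $S(M)\subset[-BN,BN]$ for a constant $B$. They *have profile* $\rho$ if, in addition, $N^{-1}\sum_{a\in M}\delta_{a/N}\to\rho(t)\,dt$ vaguely. This says that the Young diagrams, shrunk by the factor $N$ and placed in the usual rotated position, converge to the shape whose boundary has slope $1-2\rho$.

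A confined random diagram is *determinantal* if there is a Hermitian matrix $0\le\mathsf K\le1$, indexed by the integers in $[-BN,BN]$, such that $\mathbb P(A\subset M)=\det \mathsf K_{A\times A}$ for all sets $A$ of such integers. Diagonal matrices correspond to independent sites.

Finally, we write $\nabla_ag_M=g_{M\cup\{a\}}-g_{M\setminus\{a\}}$ and $U^\mu(z)=\int\log|z-w|\,d\mu(w)$.

## 3 Main results

### 3.1 New results

**Theorem 3.1 (law of large numbers).** *For every profile $\rho$ there is a compactly supported measure $\mu_\rho$ on $\mathbb C$, with potential $U_\rho=U^{\mu_\rho}$, that has the following property. Let $N\to\infty$, and let $M$ be confined determinantal random diagrams with*
$$\sum_a\big|\mathbb P(a\in M)-\rho[a]\big|=o(N).$$
*Then for every disc $\mathbb D$ and every $\varepsilon>0$ there is $c_0>0$ such that, for large $N$,*
$$\mathbb P\big(\|N^{-2}g_M-U_\rho\|_{L^1(\mathbb D)}>\varepsilon\big)\le e^{-c_0N}.$$
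*In particular, $\nu_M\to\mu_\rho$ weakly in probability.*

The two classical measures on partitions of $n$ are not of this form, but they can be reduced to it.

**Theorem 3.2 (random partitions of $n$).** *For each $n$, choose $\lambda\vdash n$ according to the Plancherel measure, or choose it uniformly. Let $x_1,\dots,x_n$ be the zeros of $\mathrm{He}_\lambda$. In both cases, almost surely,*
$$\frac1n\sum_{i=1}^n\delta_{n^{-1/4}x_i}$$
*converges weakly to a deterministic probability measure.*

1. *For the Plancherel measure the limit is $\mu_\rho$, where $\rho(t)=\frac1\pi\arccos(t/2)$ on $[-2,2]$ and $\rho=\rho_0$ elsewhere.*
2. *For the uniform measure it is the vague limit of $\mu_{\rho^B}$ as $B\to\infty$, where $\rho^B(t)=1/(1+e^{\pi t/\sqrt6})$ on $[-B,B]$ and $\rho^B=\rho_0$ elsewhere.*

The next theorem characterizes $\mu_\rho$ without reference to randomness.

**Theorem 3.3 (extremal property).** *If a sequence of diagrams has profile $\rho$ and $\nu_M\to\mu$ weakly, then $U^\mu\le U_\rho$ on $\mathbb C$. There is such a sequence with $\mu=\mu_\rho$.*

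For $\rho$ of bounded variation we obtain a second characterization. Formula (7.6) expresses $U_\rho$ through the unique solution of a problem in which $N$ does not appear.

### 3.2 The region outside the zeros

Typical partitions occupy the largest possible region.

**Corollary 3.4.** *In Theorem 3.3, $U^\mu=U_\rho$ on the unbounded component of $\mathbb C\setminus\operatorname{supp}\mu_\rho$, and $\mu$ has no mass there.*

*Proof.* Both measures have mass $\lim|\lambda|/N^2=\int t\eta\,dt-\frac12(\int\eta\,dt)^2$. On that component, $U^\mu-U_\rho$ is therefore subharmonic, non-positive and zero at $\infty$. It vanishes by the maximum principle. ∎

Near infinity the potential can be computed.

**Proposition 3.5.** *For large $|z|$, the function*
$$V(z)=\frac{z^2}4+\int\eta(t)\,dt+2\int\frac{d\mu_\rho(w)}{(z-w)^2}$$
*satisfies*
$$z=2\sqrt V-\int\frac{\eta(t)\,dt}{\sqrt{V-t}},$$
*where the square roots are asymptotic to $z/2$.*

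**Example 3.6.** For the Plancherel profile, integration by parts gives
$$z=\frac2\pi\int_0^\pi\sqrt{V-2\cos\vartheta}\,d\vartheta .$$
Inverting, $V=z^2/4+2z^{-2}+10z^{-6}+144z^{-10}+\cdots$. Hence $\int w^4\,d\mu_\rho=1$ and $\int w^8\,d\mu_\rho=8$.

## 4 Notes and remarks

**The average polynomial.** By Example 3.6, a Plancherel-typical polynomial has a positive proportion of zeros of size $n^{1/4}$. The average polynomial $x^n$ found in [2] has all its zeros at the origin, so it does not reflect the typical behaviour.

**Some partitions are exceptional.** Let $\rho=\frac12$ on $[-1,1]$ and $\rho=\rho_0$ elsewhere, and let $N$ be even. The staircase $(N,N-1,\dots,1)$ has this profile, and its measure $\nu_M$ tends to $\frac12\delta_0$. The partition $(N,N,N-2,N-2,\dots,2,2)$ has the same profile and an empty $2$-core. For it, $|\mathrm{He}_\lambda(0)|$ is the product of the $|\lambda|/2$ odd hook lengths [1]. Each hook length occurs at most $N$ times, so $g_M(0)\ge-CN^2$. Theorem 3.3 and upper semicontinuity then give $U_\rho(0)>-\infty$. Thus $\mu_\rho\ne\frac12\delta_0$, although the two measures have the same moments. The limit shape determines the zeros only for typical partitions.

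**What is not proved.** We have no closed formula for $\mu_\rho$ inside its support, and we do not prove that it has a density. In view of [19, 26], we claim no priority for the convergence of moments that is implicit in Corollary 3.4.

## 5 Proof of Theorem 3.1, first part: changing one or two sites

We fix a closed disc $\mathbb D$ and write $\|\cdot\|_p$ for the norm of $L^p(\mathbb D)$. Constants $C$ may depend on $\mathbb D$ and $B$, but not on $N$.

**Lemma 5.1.** *Let $\|M\|\le BN^2$ and $|a|,|b|\le BN^2$, with $a\neq b$. Put $\ell_a=\log(2+|a|/N)$.*

1. *If $a$ is a hole, then $\|\log(1+|u_a^M|)\|_2\le C\ell_a$ and $\|u_a^M\|_1\le C(1+|a|/N)$.*
2. $\|\nabla_a\nabla_bg_M\|_2\le C\big(\log^+(N/|a-b|)+\ell_a+\ell_b\big)$.
3. $\|\nabla_ag_M\|_2\le CN(1+a^2/N^2)$.

*Proof.* The Beurling transform is of weak type $(1,1)$ [23, Chapter II]. Hence, for any $m$ points $w_i$, the set where $|\sum(z-w_i)^{-2}|>t$ has area at most $Cm/t$. The degrees of $H_M$ and $H_{Ma}$ are $O(N^2)$, and the charges are $O(N)$. So (2.2) gives
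$$\operatorname{area}\{z\in\mathbb D:|u_a^M|^2>C+|a|/N+t\}\le C/t ,$$
which implies the first item.

For the second item we may assume that $a$ and $b$ are holes. The logarithm of the modulus of the left side of (2.3) is $\nabla_a\nabla_bg_M$. The middle expression in (2.3) bounds it from above, and the last one bounds it from below. Therefore
$$|\nabla_a\nabla_bg_M|\le\log^+\frac N{|a-b|}+\log\big(1+|u_a^M|+|u_b^M|+|u_b^{Ma}|\big),$$
and the first item applies.

For the vacuum, $\nabla_ag=\pm\log|H|$, where $H$ belongs to a single row or column of length at most $|a|$. Its zeros are rescaled, and possibly rotated, Hermite zeros, of modulus at most $2\sqrt{|a|/N}$. Thus $\|\nabla_ag\|_2\le C|a|\ell_a$ for the vacuum. Now change the sites $b\in S(M)\setminus\{a\}$ one at a time and add up the bounds of the second item. Since $\#S(M)\le CN$, $\sum|b|\le CN^2$ and $\sum_b\log^+(N/|a-b|)\le2N$, the third item follows. ∎

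**Lemma 5.2.** *Let $M$ be confined and determinantal, and let $M'$ have independent sites and the same marginals. Then $\|\mathbb Eg_M-\mathbb Eg_{M'}\|_2\le CN\log N$. Moreover, for each $\varepsilon>0$ there is $c_0>0$ such that, for large $N$,*
$$\mathbb P\big(\|g_M-\mathbb Eg_M\|_2>\varepsilon N^2\big)\le e^{-c_0N}.$$

*Proof.* Take $M'$ independent of $M$, and replace the sites of $M$ by those of $M'$ one at a time. Conditionally on $M'$, the step at $a$ changes the expectation by minus the covariance of $\mathbf 1_{a\in M}$ with $\nabla_ag$. The function $\nabla_a g$ depends only on the other sites. By Lemma 5.1 it changes by at most $C\log N$ in $L^2(\mathbb D)$ when one of them changes. Lemma A.2, tested against unit vectors, bounds the covariance by $C\log N$. There are $O(N)$ steps, so the first claim follows.

Changing one site changes $g_M$ by at most $CN$ in $L^2(\mathbb D)$. By Lemma A.2, the martingale obtained by revealing the sites in order has increments of norm at most $CN$. Hence $\mathbb E\|g_M-\mathbb Eg_M\|_2^2\le CN^3$. The same bound on increments holds for the real function $\|g_M-\mathbb Eg_M\|_2$, and Azuma's inequality completes the proof. ∎

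The last estimate of this section says that $Y_M$ is almost periodic in $s$. For invertible $2\times2$ matrices put
$$\operatorname{dist}(Y,Y')=\log\frac{\|Y'Y^{-1}\|^2}{|\det(Y'Y^{-1})|}.$$
This is the distance in hyperbolic $3$-space, realized as $\mathbb C^*U(2)\backslash GL_2(\mathbb C)$. For $j\in\mathbb Z$ let
$$F_j(z,M)=\frac1N\int_{\mathbb C}\operatorname{dist}\big(Y_M(N\sigma),Y_M(N\sigma+j)\big)\,e^{-|\sigma|}\,dA(\sigma).$$
Pass from the vacuum to $M$ by changing the sites of $S(M)$ in increasing order. Let $u^{(1)},u^{(2)},\dots$ be the functions $u$ in (2.5) that occur in these steps. Define
$$T(z,M)=\frac1N\sum_i|u^{(i)}(z)|+\frac1N\sum_{|j|\le N}\Big(\frac{|j|}N+\frac1{\sqrt N}\Big)^{-3/2}F_j(z,M).$$
We put $T=\infty$ at the zeros of the polynomials involved.

**Lemma 5.3.** *Let $M$ be confined, with independent sites, and suppose that $\sum_a|\mathbb P(a+1\in M)-\mathbb P(a\in M)|\le B$. Then $\mathbb E\|T(\cdot,M)\|_1\le C$.*

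*Proof.* Lemma 5.1 takes care of the first sum. For the second, it is enough to prove
$$\mathbb E\|F_j\|_1\le C\big(|j|/N+N^{-1/2}\big)\qquad(|j|\le N).\tag{5.1}$$
Let $d(M,M')$ be the norm of $\operatorname{dist}(Y_M,Y_{M'})$ in $L^2(\mathbb D\times\mathbb C,\ e^{-|\sigma|}dA(z)\,dA(\sigma))$. By (2.5), $\operatorname{dist}(Y_M,Y_{Ma})=\log(\|L\|^2/|\sigma-a/N|)$. So Lemma 5.1 gives $d(M,Ma)\le C$ for confined diagrams.

Hyperbolic space satisfies the quadrilateral inequality
$$d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2$$
(see [24]), and hence so does $d$. By Enflo's inequality [7], for any map from a discrete cube into such a space, the sum of the squared diagonals is at most the sum of the squared edges. Let $M'$ be an independent copy of $M$, and apply this to the cube obtained by taking each site from $M$ or from $M'$. Each diagonal is distributed as $(M,M')$, so $\mathbb E\,d(M,M')^2\le CN$. The same holds for the law of $M-j$.

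Now take $(M',M'')$ independent of $M$, with $M'$ distributed as $M$ and $M''$ as $M-j$, coupled so that they differ in at most $B|j|$ sites on average. Then
$$\mathbb E\,d(M,M-j)\le\mathbb E\big[d(M,M')+d(M',M'')+d(M'',M-j)\big]\le C(\sqrt N+|j|).$$
Since $Y_M(s+j)=Y_{M-j}(s)$, this gives (5.1). ∎

## 6 Proof of Theorem 3.1, second part: the limit problem

Let $K=\mathbb C((X^{\mathbb R}))$ be the field of Hahn series, which is algebraically closed. For $\gamma\in K$, let $[\gamma]$ be minus the least exponent in $\gamma$, with $[0]=-\infty$. Put $\mathcal R=K[q,q^{-1}]$. For $\alpha=\sum\alpha_mq^m\in\mathcal R$ define
$$[\alpha](\sigma)=\max_m\big([\alpha_m]-2\pi m\operatorname{Im}\sigma\big).$$
By Gauss's lemma, $[\alpha\beta]=[\alpha]+[\beta]$. In Section 7, the variable $q$ will stand for $e^{2\pi is}$, and $K$ for numbers of size $e^{O(N)}$.

To a profile $\rho$ we attach the continuous function
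$$h(\sigma)=\operatorname{Re}\big(\sigma\log(-\sigma)-\sigma\big)-\pi\operatorname{Im}\sigma-\int\log|\sigma-t|\,\eta(t)\,dt .$$

**Definition 6.1.** A *solution of Problem $(z,\rho)$* is a family of subharmonic functions $\phi_\xi$ on $\mathbb C$, indexed by the nonzero vectors $\xi=(\xi_1,\xi_2)\in\mathcal R^2$, with the following properties. We put $\phi_0=-\infty$.

- **(P1)** $\phi_{\alpha\xi}=[\alpha]+\phi_\xi$ and $\phi_{\xi+\xi'}\le\max(\phi_\xi,\phi_{\xi'})$.
- **(P2)** If $\xi_1(1)=0$, then $\phi_\xi-h$ is subharmonic.
- **(P3)** For independent $\xi,\xi'$, the *defect* $E(\xi,\xi')=\phi_\xi+\phi_{\xi'}-h-[\det(\xi,\xi')]$ is non-negative. At every point, its infimum over all such pairs is $0$.
- **(P4)** As $\sigma\to\infty$, we have $E(\xi,\xi')\to0$ and $\phi_\xi-\phi_{\xi'}-\pi\operatorname{Im}\sigma+2\operatorname{Re}(z\omega)\to0$, where
$$(\xi,\xi',\omega)=\begin{cases}\big((1,0),\,(1,-1),\,\sqrt{-\sigma}\big),&\operatorname{Re}\sigma\le0,\\ \big((0,1),\,(q-1,1),\,-i\sqrt\sigma\big),&\operatorname{Re}\sigma\ge0.\end{cases}$$

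By (P3), all $\phi_\xi$ with $\xi\ne0$ are finite everywhere. A *frame* is a pair $(\xi,\xi^*)$ with $\det(\xi,\xi^*)=1$ and $\xi_1^*(1)=0$.

**Lemma 6.2.** *Assume (P1) and (P3). Let $\sigma\in\mathbb C$ and $\varepsilon>0$.*

1. *For every $\zeta\ne0$ there is $\zeta'$ with $E(\zeta,\zeta')<\varepsilon$ at $\sigma$. Every $\phi_\zeta$ is continuous.*
2. *There is a frame whose defect at $\sigma$ is less than $\varepsilon$.*

*Proof.* For independent $\xi,\xi'$ we have $\det(\xi,\xi')\,\zeta=\det(\zeta,\xi')\,\xi+\det(\xi,\zeta)\,\xi'$. Put
$$m_\zeta=\max\big([\det(\zeta,\xi')]+\phi_\xi,\ [\det(\xi,\zeta)]+\phi_{\xi'}\big)-[\det(\xi,\xi')].$$
Then (P3) and (P1) give, respectively, the two inequalities
$$m_\zeta-E(\xi,\xi')\le\phi_\zeta\le m_\zeta.\tag{6.1}$$
Choose a pair with $E(\xi,\xi')<\varepsilon$ at $\sigma$, ordered so that the first term attains the maximum. The upper bound then reads $E(\zeta,\xi')\le E(\xi,\xi')$. Consequently
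$$\phi_\zeta=\sup_{\zeta'}\big(h+[\det(\zeta,\zeta')]-\phi_{\zeta'}\big).$$
So $\phi_\zeta$ is lower semicontinuous. Being subharmonic, it is continuous.

For the second item, start from a pair with defect less than $\varepsilon$. Suppose that its determinant has a root $q_0\in K^*$. Then a nontrivial combination $\gamma\xi+\gamma'\xi'$ with coefficients in $K$ vanishes at $q_0$. After reordering and scaling, we may assume that $\gamma=1$ and $\phi_\xi\ge[\gamma']+\phi_{\xi'}$ at $\sigma$. By (P1), replacing $\xi$ by $(\xi+\gamma'\xi')/(q-q_0)$ does not increase the defect at $\sigma$, and it removes one root. After finitely many steps the determinant is a unit of $\mathcal R$.

Next, take a nontrivial combination whose first component vanishes at $q=1$, and substitute it in the same way, without division. Reordering and multiplying by a unit now gives a frame. ∎

**Proposition 6.3.** *Problem $(z,\rho)$ has at most one solution.*

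*Proof.* Let $\phi$ and $\tilde\phi$ be two solutions. Put $\theta_\zeta=\tilde\phi_\zeta-\phi_\zeta$ and $\Theta=\sup_\zeta\theta_\zeta$. By symmetry it is enough to show that $\Theta\le0$. From (6.1),
$$\Theta\le\max(\theta_\xi,\theta_{\xi'})+E(\xi,\xi').\tag{6.2}$$
Hence $\Theta$ is finite and upper semicontinuous. It is also a supremum of continuous functions, so it is continuous. By (6.2) and (P4), $\limsup_{\sigma\to\infty}\Theta\le0$. By the maximum principle, it remains to prove that $\Theta$ is subharmonic near each point $\sigma_0$ with $\Theta(\sigma_0)>0$.

*Step 1: some frame has $\theta_\xi\ne\theta_{\xi^*}$ at $\sigma_0$.* Suppose not. The operations
$$\xi\mapsto\xi-\alpha\xi^*,\qquad \xi^*\mapsto\xi^*-(q-1)\alpha\xi\qquad(\alpha\in\mathcal R)$$
preserve frames. Each keeps one of the two vectors, so each preserves the common value of $\theta$.

The ring $\mathcal R$ is Euclidean for the span, that is, the top degree minus the bottom degree. Suppose that $\xi_1^*\ne0$. If the span of $\xi_1$ is at least that of $\xi_1^*$, the first operation can lower it. Otherwise it is at most the span of $\xi_1^*/(q-1)$, and the second operation can lower the span of $\xi_1^*$ or make $\xi_1^*$ zero. We therefore reach a frame in which $\xi^*$ is a multiple of $(0,1)$.

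So $\theta$ takes the single value $\theta_{(0,1)}$ on the members of all frames. The defects of a frame for $\tilde\phi$ and for $\phi$ then differ by $2\theta_{(0,1)}$. Both have infimum $0$ by Lemma 6.2, so this value is $0$. Now (6.2) gives $\Theta(\sigma_0)\le0$, a contradiction.

*Step 2: a local formula.* Name the two members of this frame $\zeta,\zeta'$, so that $\theta_\zeta>\theta_{\zeta'}$ at $\sigma_0$ and hence nearby. We claim that there
$$\Theta=\tilde\phi_\zeta+\phi_{\zeta'}-h.\tag{6.3}$$
For $\chi=\alpha\zeta+\beta\zeta'$ we have
$$\tilde\phi_\chi\le\max\big([\alpha]+\tilde\phi_\zeta,\ [\beta]+\tilde\phi_{\zeta'}\big),\qquad \phi_\chi\ge h+\max\big([\alpha]-\phi_{\zeta'},\ [\beta]-\phi_\zeta\big).$$
This proves "$\le$" in (6.3).

Conversely, fix a point and $0<\varepsilon<\theta_\zeta-\theta_{\zeta'}$. By Lemma 6.2 there is $\chi$ with $\phi_\chi<h+[\alpha]-\phi_{\zeta'}+\varepsilon$. The lower bound above gives $[\beta]+\phi_{\zeta'}<[\alpha]+\phi_\zeta+\varepsilon$, and hence $[\beta]+\tilde\phi_{\zeta'}<[\alpha]+\tilde\phi_\zeta$. The ultrametric inequality then forces $\tilde\phi_\chi=[\alpha]+\tilde\phi_\zeta$. So $\theta_\chi>\tilde\phi_\zeta+\phi_{\zeta'}-h-\varepsilon$, which proves (6.3).

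One of $\zeta,\zeta'$ has a first component that vanishes at $q=1$. By (P2), the right side of (6.3) is subharmonic. ∎

When the solution exists, we define for real $t$
$$p_\rho(z,t)=\inf\{\phi_\xi(t):\xi_1(1)=1\}.$$
We also have
$$-p_\rho(z,t)=\inf\{\phi_{\xi^*}(t)-h(t):\xi^*(1)=(0,1)\}.\tag{6.4}$$
Indeed, for such $\xi$ and $\xi^*$ the determinant equals $1$ at $q=1$, so $[\det(\xi,\xi^*)](t)\ge0$. By (P3), the two infima have a non-negative sum. The sum is $0$ by Lemma 6.2, since any frame can be normalized in this way by reciprocal constants. Both infima are upper semicontinuous, so $p_\rho(z,\cdot)$ is finite and continuous.

## 7 Proof of Theorem 3.1, third part: passing to the limit

We use two standard facts [14, Section 3.2]. First, subharmonic functions that are locally uniformly bounded above, and have no subsequence tending to $-\infty$, form a precompact set in $L^1_{\rm loc}$. Second, if they converge there to a subharmonic function $f$ and $\sigma_k\to\sigma$, then $\limsup f_k(\sigma_k)\le f(\sigma)$. This is Hartogs' lemma.

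Call a sequence $(N_k,z_k,M_k)$ *regular for $(z,\rho)$* if $N_k\to\infty$, $z_k\to z$, the $M_k$ have profile $\rho$, and $T(z_k,M_k)$ is bounded.

**Proposition 7.1.** *If there is a regular sequence for $(z,\rho)$, then Problem $(z,\rho)$ has a solution. For every such sequence and all integers $a_k$ with $a_k/N_k\to t$,*
$$\limsup N_k^{-1}\log\|v_1(z_k,a_k)\|\le p_\rho(z,t)\quad\text{if all }a_k\notin M_k,$$
$$\limsup N_k^{-1}\log\|v_2(z_k,a_k)\|\le-p_\rho(z,t)\quad\text{if all }a_k\in M_k.$$

*Proof.* We drop the index $k$. Constants may depend on the sequence.

*Step 1: a priori estimates.* Let $\omega^2=-\sigma$, with $|\sigma|$ large. Conjugating $L/\omega$ by $\operatorname{diag}(1,\omega)$ gives
$$\begin{pmatrix}-u/\omega&1\\1+(u^2+a/N)/\omega^2&-u/\omega\end{pmatrix}.$$
This matrix has distance at most $C(1+|u|)/|\omega|$ from the identity. Let $Y_0$ be the matrix of the vacuum. Summing over the chain in the definition of $T$, we get
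$$\operatorname{dist}(Y_M,Y_0)\le CN|\sigma|^{-1/2}+\log|\sigma|\qquad(|\sigma|\ge C).\tag{7.1}$$
Together with Lemma A.3, the formula for $\Delta_M$ and the maximum principle, this gives
$$\|Y_M(s)\|\le e^{CN(1+|\sigma|^2)}\qquad(s\in\mathbb C).\tag{7.2}$$

By Stirling's formula and the convergence of the profile,
$$N^{-1}\log|\Delta_M(N\sigma)|\to h(\sigma).\tag{7.3}$$
The convergence holds in $L^1_{\rm loc}$, and uniformly for bounded $\sigma$ with $\operatorname{Re}s\in\frac12+\mathbb Z$. Here we use that the sites within distance $\varepsilon N$ of $s$ contribute only $O(\varepsilon\log\frac1\varepsilon)$.

Let $N^{-1/2}\le r\le\frac12$. The bound on $T$ gives $\sum_{|j|\le2rN}F_j\le CNr^{3/2}$. The triangle inequality gives $F_j\le F_{j'}+eF_{j-j'}$ for $|j'|\le N$. Averaging over $|j'|\le rN$, we find
$$F_j\le C\sqrt r\qquad(|j|\le rN).\tag{7.4}$$

*Step 2: construction of the family.* Fix a non-principal ultrafilter $\mathcal U$ on the indices $k$. By Lemma A.4, we may identify $K$ with the field of complex sequences $(\gamma_k)$ for which $[\gamma]=\lim_{\mathcal U}N_k^{-1}\log|\gamma_k|<\infty$, modulo those with $[\gamma]=-\infty$. For $\xi\in\mathcal R^2$, choose representatives of its coefficients, substitute $q=e^{2\pi is}$, and put
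$$\phi_\xi(\sigma)=\lim_{\mathcal U}N^{-1}\log\|Y_M(N\sigma)\,\xi\|\qquad\text{in }L^1_{\rm loc}.$$
For $\alpha\in\mathcal R\setminus\{0\}$ we have $N^{-1}\log|\alpha|\to[\alpha]$ along $\mathcal U$, since a single monomial dominates away from finitely many horizontal lines. Moreover,
$$\|Y_M\xi\|\,\|Y_M\xi'\|\ge|\Delta_M\det(\xi,\xi')|.$$
With (7.2) and (7.3), this shows that the subharmonic limit $\phi_\xi$ exists and does not depend on the representatives. It also gives (P1) and the non-negativity in (P3).

If $\xi_1(1)=0$, choose the representatives with this property. Then $\xi_1$ vanishes at all integers $s$, so
$$Y_M\xi/\Delta_M=(\xi_1/\Delta_M)\,v_1+\xi_2v_2\tag{7.5}$$
is entire. This gives (P2).

*Step 3: the defects have infimum zero.* Fix $\sigma_0$ and $\varepsilon>0$, and put $h_0=h(\sigma_0)$. Let $Z$ be the adjugate matrix of $Y=Y_M$. For $j\in\mathbb Z$, the function
$$\log\|Y(s)Z(s+j)\|=\tfrac12\operatorname{dist}\big(Y(s),Y(s+j)\big)+\tfrac12\log|\Delta_M(s)\Delta_M(s+j)|$$
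is subharmonic. Bound it by its mean over a disc of radius $r_1$ in the variable $\sigma$, where $r_1$ is so small that $h\le h_0+\varepsilon/2$ within distance $3r_1$ of $\sigma_0$. By (7.3) and (7.4), there is $0<r<r_1$ such that, for large $k$,
$$\|Y(s)Z(s+j)\|\le e^{N(h_0+\varepsilon)}\qquad(|\sigma-\sigma_0|\le r,\ |j|\le rN).$$

Choose $s_0$ with $\operatorname{Re}s_0\in\frac12+\mathbb Z$, $\operatorname{Im}s_0=N\operatorname{Im}\sigma_0$ and $|s_0-N\sigma_0|\le1$. For $0\le\vartheta\le2\pi$ define
$$P_\vartheta(s)=\sum_{j\in\mathbb Z}\exp\Big(-\frac AN(s+j-s_0)^2+i\vartheta(s+j-s_0)\Big)Z(s+j).$$
By (7.2), for a large constant $A$ this is an entire function of period $1$. It is bounded by $e^{C_1N}$ on the strip $|\operatorname{Im}(\sigma-\sigma_0)|\le1$.

Let $|\sigma-\sigma_0|\le r'\le r/2$. In $YP_\vartheta$, the terms with $|j|>rN$ are at most
$$\exp N\big(Ar'^2+2\pi r'+C(1+j^2/N^2)-Aj^2/(5N^2)\big).$$
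The other terms are at most $\exp N(Ar'^2+2\pi r'+h_0+\varepsilon)$. Taking first $A$ large and then $r'$ small, we obtain, for large $k$,
$$\|Y(s)P_\vartheta(s)\|\le e^{N(h_0+3\varepsilon)}\qquad(|\sigma-\sigma_0|\le r').$$

The mean of $P_\vartheta(s_0)$ over $\vartheta$ is $Z(s_0)$, whose determinant is $\Delta_M(s_0)$. By bilinearity there are $\vartheta,\vartheta'$ such that the first column $\xi$ of $P_\vartheta$ and the second column $\xi'$ of $P_{\vartheta'}$ satisfy
$$|\det(\xi,\xi')(s_0)|\ge|\Delta_M(s_0)|.$$

Expand $\xi$ and $\xi'$ in powers of $q=e^{2\pi is}$. On the strip $|\operatorname{Im}(\sigma-\sigma_0)|\le\frac12$, the term with $q^m$ is at most $e^{C_1N-\pi|m|N}$. So, for any $C_2$, truncation at a degree independent of $k$ changes $\xi$ and $\xi'$ by at most $e^{-C_2N}$ there. For large $C_2$, the truncations define vectors in $\mathcal R^2$ with
$$\phi_\xi(\sigma_0),\ \phi_{\xi'}(\sigma_0)\le h_0+3\varepsilon,\qquad [\det(\xi,\xi')](\sigma_0)\ge h_0,$$
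where the last inequality uses (7.3). Their defect at $\sigma_0$ is at most $6\varepsilon$. This completes (P3).

*Step 4: behaviour at infinity.* Replacing $Y_M$ by $Y_0$ changes $\log\|Y\xi\|-\frac12\log|\det Y|$ by at most $\frac12\operatorname{dist}(Y_M,Y_0)$. By (7.1) and Lemma A.3, both expressions in (P4) are $O(|\sigma|^{-1/2})$ almost everywhere. They are continuous by Lemma 6.2, so (P4) holds.

Thus $\phi$ solves Problem $(z,\rho)$. By Proposition 6.3 it does not depend on the sequence or on $\mathcal U$.

*Step 5: values at integers.* If $\xi_1(1)=1$, then $Y_M\xi=v_1$ at every hole. If $\xi^*(1)=(0,1)$, then by (7.5) $Y_M\xi^*/\Delta_M=v_2$ at every particle. Apply Hartogs' lemma, take infima, and use (6.4). This gives the two inequalities along $\mathcal U$. Since $\mathcal U$ is arbitrary, they hold for the upper limits. ∎

*Proof of Theorem 3.1.* First let $\rho$ have bounded variation, and let $M$ have independent sites with marginals $\rho[a]$. Fix $t\in\mathbb R$, put $a=\lfloor Nt\rfloor$, and set
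$$Q_N(z,M)=N^{-1}\nabla_ag_M(z)-\operatorname{Re}z^2/4 .$$
By (2.4),
$$Q_N=N^{-1}\log|\Psi_1^{M\setminus\{a\}}(z,a)|=-N^{-1}\log|\Psi_2^{M\cup\{a\}}(z,a)| .$$
Proposition 7.1 therefore shows that $Q_N\to p_\rho(z,t)$ along every sequence for which both $M\setminus\{a\}$ and $M\cup\{a\}$ are regular for $(z,\rho)$. By Lemma 5.3, the quantity
$$T^*=T(z,M\setminus\{a\})+T(z,M\cup\{a\})$$
has bounded integral with respect to area times probability. By the ordinary law of large numbers, $M$ has profile $\rho$ in probability.

Take independent diagrams $M$ and $M'$ at scales $N$ and $N'$. We claim that $Q_N(z,M)-Q_{N'}(z,M')\to0$ in measure as $N,N'\to\infty$. Otherwise, Markov's inequality lets us choose points $(z_k,M_k,M'_k)$ at which this difference stays away from $0$, both values of $T^*$ stay bounded, and both sequences of diagrams have profile $\rho$. After passing to a subsequence, $z_k\to z$. Both terms then tend to $p_\rho(z,t)$, a contradiction.

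By Lemma 5.1 the $Q_N$ are bounded in $L^2$. Hence they converge in $L^1$ to a non-random function of $z$. Pass to a subsequence that converges almost everywhere, and apply Fatou's lemma to $T^*$. For almost every $z$ we find a regular sequence with $z_k=z$. So Problem $(z,\rho)$ is solvable for almost every $z$, and
$$\mathbb EQ_N\to p_\rho(\cdot,t)\quad\text{in }L^1(\mathbb D).$$

Apply this to the profiles $\rho_\tau=\rho_0+\tau\eta$, $0\le\tau\le1$. The expectation $\mathbb E_\tau g_M$ is affine in each marginal and vanishes at $\tau=0$. Hence
$$N^{-2}\,\mathbb E_1g_M=\int_0^1\!\!\int\eta(t)\,N^{-1}\mathbb E_\tau\nabla_{\lfloor Nt\rfloor}g_M\,dt\,d\tau .$$
By Lemma 5.1 and dominated convergence, this converges in $L^1(\mathbb D)$ to
$$U_\rho(z)=\int_0^1\!\!\int\eta(t)\Big(p_{\rho_\tau}(z,t)+\frac{\operatorname{Re}z^2}4\Big)\,dt\,d\tau .\tag{7.6}$$

For two confined diagrams with independent sites, coupling and Lemma 5.1 give
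$$\|\mathbb Eg_M-\mathbb Eg_{M'}\|_2\le CN\sum_a|\mathbb P(a\in M)-\mathbb P(a\in M')| .$$
Profiles of bounded variation are dense in $L^1$. So the convergence of $N^{-2}\mathbb Eg_M$ extends to all profiles, and to all marginals allowed in the theorem. Lemma 5.2 extends it to determinantal diagrams and gives the exponential bound.

Finally, by Lemma A.1 the measures $\nu_M$ are supported in a fixed disc, and their masses are bounded. They are thus weakly precompact, and weak convergence implies convergence of the potentials in $L^1_{\rm loc}$. So $U_\rho$ agrees almost everywhere with the potential of a unique compactly supported measure $\mu_\rho$, and $\nu_M\to\mu_\rho$ in probability. ∎

## 8 Proof of Theorem 3.2: the Plancherel and uniform measures

Put $N=\sqrt n$ and $M=\{\lambda_i-i\}$. Let $M^B$ agree with $M$ on $[-BN,BN]$ and with the vacuum elsewhere.

**The Plancherel measure.** Let the size of $\lambda$ first be a Poisson variable of mean $n$. By [3], $M$ is then determinantal with the discrete Bessel kernel, which is an orthogonal projection. Moreover, $\mathbb P(a\in M)\to\rho(t)$ when $a/N\to t$, with $\rho$ as in the theorem. So Theorem 3.1 applies to $M^3$.

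Conditioning on $|\lambda|=n$ multiplies the exceptional probability by $O(\sqrt n)$. After conditioning, $\lambda_1$ and $\lambda_1'$ are each distributed as the length of the longest increasing subsequence of a random permutation. Hence
$$\mathbb P(M\ne M^3)\le2\binom nm\frac1{m!}\le2(e/3)^{2m},\qquad m=\lceil3N\rceil .$$
The Borel–Cantelli lemma finishes the proof.

**The uniform measure.** We use the conditioning method of [10]. Put $\beta=\pi/\sqrt6$, and give each Maya diagram the probability $\mathcal Z^{-1}e^{-\beta\|M\|/N}$. The sites are then independent, with marginals $1/(1+e^{\beta(a+1/2)/N})$, and
$$\log\mathcal Z=2\sum_{m\ge0}\log\big(1+e^{-\beta(m+1/2)/N}\big)=\beta N+O(1).$$
Conditioned on $c=0$ and $\|M\|=n$, the partition is uniform. By the Hardy–Ramanujan formula there are asymptotically $e^{2\beta N}/(4\sqrt3\,n)$ partitions of $n$. So this event has probability at least a constant times $1/n$. Theorem 3.1 now gives $N^{-2}g_{M^B}\to U_{\rho^B}$ in $L^1_{\rm loc}$ almost surely under the uniform measure, for each $B$.

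Let $R_B=\sum(1+a^2/N^2)$, summed over $a\in S(M)$ with $|a|>BN$. For independent sites, $\mathbb ER_B\le\varepsilon_BN$, where $\varepsilon_B\to0$ as $B\to\infty$. With probability $1-O(n^{-3})$, the set $S(M)$ lies in $[-CN\log N,CN\log N]$. Hoeffding's inequality for the sites in this range gives $R_B\le2\varepsilon_BN$ with probability $1-O(n^{-3})$. Under the uniform measure the exceptional probability is $O(n^{-2})$.

All diagrams between $M^B$ and $M$ satisfy $\|\cdot\|\le N^2$. By Lemma 5.1, almost surely,
$$\limsup_{n\to\infty}\|N^{-2}g_M-U_{\rho^B}\|_1\le C\varepsilon_B,$$
with $C$ independent of $B$. So $U_{\rho^B}$ converges in $L^1_{\rm loc}$ as $B\to\infty$, and $N^{-2}g_M$ has the same limit. Taking Laplacians gives vague convergence of $\nu_M$.

By Jensen's formula, $\int\log^+|w|\,d\nu_M$ is the mean of $N^{-2}g_M$ over the unit circle. This is at most its mean over $1<|z|<2$, which is bounded. So the $\nu_M$ are tight, and the limit is a probability measure. ∎

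## 9 Proof of Theorem 3.3: the extremal property

Let $M$ have profile $\rho$, with $\nu_M\to\mu$. By Theorem 3.1, suitable realizations $M'$ of the model with independent sites have profile $\rho$ and satisfy $N^{-2}g_{M'}\to U_\rho$ in $L^1_{\rm loc}$. This proves the last statement of the theorem.

Assume first that $\rho$ has bounded variation. By Lemma 5.3 we may also require that $\|T(\cdot,M')\|_1\le C$. After changing $o(N)$ sites of $M$, we may assume that $M$ and $M'$ have equal charges. By Lemma 5.1 this does not affect the limit of $N^{-2}g_M$.

Pass to a subsequence along which both potentials converge almost everywhere. By Fatou's lemma, for almost every $z\in\mathbb D$ a further subsequence of $(N,z,M')$ is regular. Fix such a $z$ and this subsequence, and write $p=p_\rho(z,\cdot)$.

Let $a$ range over $M\setminus M'$ and $b$ over $M'\setminus M$. Let $M'_{ba}$ be the diagram obtained from $M'$ by moving the particle $b$ to $a$. Then
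$$\frac{H_M}{H_{M'}}\,\det\Big[\frac1{a-b}\Big]=\pm\det\Big[\frac{H_{M'_{ba}}}{(a-b)H_{M'}}\Big].\tag{9.1}$$
To see this, translate both diagrams so that they contain $\mathbb Z_{<0}$. The Wronskians are maximal minors of one matrix, and the Vandermonde determinants are maximal minors of another. For any matrix, the ratio of two maximal minors is, up to sign, the determinant of the ratios given by single column exchanges. For the Vandermonde matrix these ratios are $\Pi(a)/((a-b)\Pi'(b))$, where $\Pi$ is the monic polynomial vanishing at the non-negative elements of $M'$. Dividing the two identities gives (9.1).

By (2.3) and (2.4), $|H_{M'_{ba}}/H_{M'}|=|\det(v_1(a),v_2(b))|$, where the vectors belong to $M'$. Since $p$ is continuous, Proposition 7.1 gives, uniformly in $a$ and $b$,
$$|H_{M'_{ba}}/H_{M'}|\le\exp N\big(p(a/N)-p(b/N)+o(1)\big).$$
The two diagrams have the same profile, so $\sum_ap(a/N)-\sum_bp(b/N)=o(N)$. The determinant has $e^{O(N\log N)}$ terms. Hence the right side of (9.1) has modulus at most $e^{o(N^2)}$.

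Put $f=\mathbf 1_M-\mathbf 1_{M'}$. Cauchy's formula and $\sum f=0$ give
$$\log\Big|\det\Big[\frac1{a-b}\Big]\Big|=\frac12\sum_{i\ne j}f(i)f(j)\log\frac{|i-j|}N+O(N\log N).$$
This is $o(N^2)$, because $N^{-1}\sum f(i)\delta_{i/N}\to0$ weakly and the pairs with $|i-j|\le\varepsilon N$ contribute $O(N^2\varepsilon\log\frac1\varepsilon)$.

So $g_M(z)\le g_{M'}(z)+o(N^2)$. Therefore $U^\mu\le U_\rho$ almost everywhere, and hence everywhere.

For general $\rho$, choose $\rho'$ of bounded variation with $\int|\rho-\rho'|<\varepsilon$, keeping the same $B$. By adjusting the number of particles in consecutive blocks of length $o(N)$, with sufficiently slowly shrinking relative size, we can give $M$ the profile $\rho'$ by changing at most $\varepsilon N+o(N)$ sites. By Lemma 5.1, this moves $N^{-2}g_M$ by $O(\varepsilon)$ in $L^1(\mathbb D)$. Also $\|U_\rho-U_{\rho'}\|_1=O(\varepsilon)$. Letting $\varepsilon\to0$ completes the proof. ∎

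## 10 Proof of Proposition 3.5: the potential near infinity

Take diagrams $M$ with profile $\rho$ and $\nu_M\to\mu_\rho$. Then $V_M\to V$ locally uniformly for large $|z|$. We use Lemma A.1 and the notation of its proof. All estimates below are locally uniform for large $|z|$.

The lemma gives $u_a^M=-z/2+O(1/z)$ and $V_M=z^2/4+O(1)$. By Cauchy's estimate and (2.2),
$$u_a^M=-\sqrt{V_M-a/N}+O(1/N).$$
Let $m=\lfloor BN\rfloor+1$. We pass from $M\cup\{m\}$ to $M+1$ by raising each hole $a<m$ by one step. By (A.1), these moves change $w$ by $O(1)$ in total. So all diagrams involved have potential $V_M+O(1/N)$. Adding up (A.1) and using $w_{M+1}=w_M$, we get
$$\frac z2+u_m^M=w_{M\cup\{m\}}-w_M=\frac1{2N}\sum_{a<m,\ a\notin M}\frac1{\sqrt{V_M-a/N}}+O(1/N).$$
In the limit,
$$z=2\sqrt{V-B}+\int_{-B}^B\frac{1-\rho(t)}{\sqrt{V-t}}\,dt=2\sqrt V-\int\frac{\eta(t)\,dt}{\sqrt{V-t}},$$
as claimed. ∎

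## A Auxiliary lemmas

### A.1 A crude bound for the zeros

Put $w_M=H_M'/(NH_M)$, so that $u_a^M=-z/2+w_{Ma}-w_M$.

**Lemma A.1.** *Let $I$ consist of $\ell$ consecutive integers. Consider the diagrams that contain all integers to the left of $I$ and none to its right. If $|z|>4\sqrt{\ell/N}$, then $H_M(z)\ne0$ for all these diagrams, and $|w_{Ma}-w_M|\le4\ell/(N|z|)$ for all holes $a\in I$.*

*Proof.* By (2.3),
$$w_{Mb}-w_{Ma}=-\frac{b-a}{N(u_a^M+u_b^{Ma})}.\tag{A.1}$$
Let $A(z)\in[0,\infty]$ be the maximum of all $|w_{Ma}-w_M|$. Suppose that $A(z)\le|z|/4$. Then, by (A.1), moving a particle over a distance $d$ inside $I$ changes $w$ by at most $2d/(N|z|)$.

Given $M$ and $a$, let $M'$ be $Ma$ with its largest particle $m$ removed. Then $M'$ arises from $M$ by at most one move. The translate $M'+1$ arises from $Ma$ by raising each hole below $m$ by one step, starting with the highest. The total length of all these moves is at most $2\ell$. Since $w_{M'+1}=w_{M'}$, we obtain $A(z)\le4\ell/(N|z|)$.

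In the region $|z|>4\sqrt{\ell/N}$, this bound is strictly less than $|z|/4$. So the set where $A\le|z|/4$ is both open and closed in that region. It contains all large $z$, so it is the whole region. In particular, no $w_M$ has a pole there. ∎

### A.2 Determinantal measures

**Lemma A.2.** *Let $(x_a)$ be the indicators of a determinantal process on a finite set, with Hermitian kernel $\mathsf K$. Let $F$ be a real function of the $x_b$, $b\ne a$, that changes by at most $\ell$ when one variable changes. Then*
$$|\operatorname{Cov}(x_a,F)|\le\ell\operatorname{Var}(x_a).$$
*Consequently, if $G$ is a function of all the variables with the same Lipschitz constant, then the martingale obtained from $G$ by revealing them in order has increments at most $2\ell$.*

*Proof.* These processes are negatively associated [17, Theorem 8.1]. The functions $\ell\sum_{b\ne a}x_b\pm F$ are increasing, so their covariance with $x_a$ is non-positive. Since $\mathsf K^2\le\mathsf K$, we get
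$$|\operatorname{Cov}(x_a,F)|\le\ell\sum_{b\ne a}|\mathsf K_{ab}|^2\le\ell\,\mathsf K_{aa}(1-\mathsf K_{aa}).$$
Equivalently, the expectations of $F$ given $x_a=0$ and given $x_a=1$ differ by at most $\ell$. For $G$, the dependence on $x_a$ itself adds at most $\ell$. Conditioning on some of the variables preserves the class of processes [17], so the bound applies at each step of the martingale. ∎

### A.3 Weber functions

**Lemma A.3.** *Let $Y_0$ be the matrix of the vacuum, and let $|z|\le R$. Then $\|Y_0(s)\|\le e^{CN(1+|\sigma|^2)}$ for all $s$. Let $\xi,\xi',\omega$ be as in (P4), with $q=e^{2\pi is}$. As $N\to\infty$, locally uniformly for large $\sigma$ off the two axes,*
$$\frac1N\log\frac{\|Y_0\xi\|\,\|Y_0\xi'\|}{|\det(Y_0\xi,Y_0\xi')|}\to0,$$
$$\frac1N\log\frac{\|Y_0\xi\|}{\|Y_0\xi'\|}=\pi\operatorname{Im}\sigma-2\operatorname{Re}(z\omega)+O(|\sigma|^{-1/2})+o(1).$$

*Proof.* We use the connection formulas [12, 9.248]
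$$D_s(x)-e^{\pm i\pi s}D_s(-x)=\frac{\sqrt{2\pi}}{\Gamma(-s)}\,e^{\pm i\pi(s+1)/2}D_{-s-1}(\mp ix).$$
They show that $\Delta\Psi_2=\Psi_1(z)-e^{i\pi s}\Psi_1(-z)$. We have
$$D_s(0)=\frac{2^{s/2}\sqrt\pi}{\Gamma(\frac{1-s}2)},\qquad D_s'(0)=-\frac{2^{(s+1)/2}\sqrt\pi}{\Gamma(-\frac s2)}.$$
Stirling's formula therefore gives the first bound at $z=0$ for $|\sigma|\ge1$. The maximum principle extends it to all $\sigma$, and Gronwall's inequality for (2.1) extends it to $|z|\le R$.

Let $\operatorname{Re}\sigma<0$, with $|\sigma|$ large. The vectors $\xi,\xi'$ correspond to the solutions $\Psi_1(z)$ and $e^{i\pi s}\Psi_1(-z)$. Consider the half-strip $\operatorname{Re}w\ge-R$, $|\operatorname{Im}w|\le R$, and on it the function
$$\kappa(w)=\big(w^2/4-\sigma-1/(2N)\big)^{1/2}.$$
It has positive real part, and $|\kappa|^2$ is comparable to $|w|^2+|\sigma|$. The Liouville–Green theorem [21, Chapter 6, Theorem 11.1], applied along horizontal rays, gives
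$$\Psi_1(w)=C(s,N)\,\kappa^{-1/2}e^{-N\int_0^w\kappa}\,(1+O(1/N)),\qquad \Psi_1'/N=-\kappa\Psi_1\,(1+O(1/N)).$$
So $Y_0\xi$ and $Y_0\xi'$ have the limiting directions $(1,-\kappa)$ and $(1,\kappa)$, which gives the first limit. The second follows from $\int_0^z\kappa=z\sqrt{-\sigma}+O(|\sigma|^{-1/2})$.

For $\operatorname{Re}\sigma>0$, the two solutions are a common multiple of
$$e^{i\pi(s+1)/2}D_{-s-1}(-i\sqrt Nz)\qquad\text{and}\qquad q\,e^{-i\pi(s+1)/2}D_{-s-1}(i\sqrt Nz).$$
The same argument applies with $(z,s)$ replaced by $(-iz,-s-1)$. ∎

### A.4 Robinson's field

**Lemma A.4** (compare [25]). *Let $N_k\to\infty$, and let $\mathcal U$ be a non-principal ultrafilter. For a complex sequence $\gamma$ put $[\gamma]=\lim_{\mathcal U}N_k^{-1}\log|\gamma_k|$. The sequences with $[\gamma]<\infty$, modulo those with $[\gamma]=-\infty$, form a field. It is isomorphic to $K$ by an isomorphism that preserves $[\,\cdot\,]$.*

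*Proof.* The quotient is a valued field with value group $\mathbb R$. It is algebraically closed, because the roots of a monic polynomial with coefficients of size $e^{O(N_k)}$ have size $e^{O(N_k)}$. Its residue field is algebraically closed, contains $\mathbb C$ and has the cardinality of the continuum. It is therefore isomorphic to $\mathbb C$.

The field is also spherically complete. Indeed, the radii are real, so it suffices to consider a decreasing sequence of balls. Membership of all of them amounts to countably many inequalities for $\gamma_k$, each required on a set in $\mathcal U$. Any finitely many of these can be satisfied together, and a diagonal choice satisfies them all.

By Kaplansky's theorem [15], a spherically complete valued field with divisible value group and algebraically closed residue field of characteristic $0$ is isomorphic, as a valued field, to the Hahn field with the same value group and residue field. ∎
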